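\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A short proof of Koike's theorem]
{A short proof of Koike's theorem on minimal singular metrics along a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J25; 32U05, 14C20}
\keywords{Minimal singular metrics, holomorphic retractions, Zariski's example.}

\begin{abstract}
Koike proved that, under certain positivity assumptions, a minimal singular metric of a line bundle remains minimal when restricted to a hypersurface with a holomorphic tubular neighborhood.
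We derive this theorem from one computation of a Levi form.
The proof uses no cohomology.
It shows that the assumption on the canonical bundle of the hypersurface is superfluous, and that a holomorphic retraction can replace the tubular neighborhood.
A second-order version of the computation gives the semi-positivity of Zariski's example.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the singularities that a positively curved metric of a line bundle must have along a hypersurface with negative normal bundle.
The motivating case is Zariski's example \cite[2.3.A]{L}.
Koike showed that this line bundle is \emph{semi-positive}, that is, it carries a smooth Hermitian metric with semi-positive curvature.

\begin{theorem}[{\cite[Theorem 1.1]{K1}}; Example \ref{ex:zariski}]\label{thm:zariski}
Blow up $\mathbb{P}^2$ at twelve distinct points of a smooth cubic.
On the resulting surface $X$, let $D$ be the strict transform of the cubic and $H$ the pull-back of a line.
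Then $\cO_X(H+D)$ is semi-positive.
\end{theorem}

For general points, $D$ lies in the base locus of every positive multiple of this nef and big line bundle.
Koike obtained the metric from his proof of a general restriction theorem, which we now recall.
A line bundle $L$ on a compact complex manifold is \emph{pseudo-effective} if it has a singular Hermitian metric whose local weights are plurisubharmonic (psh).
Such a metric $h_{\min}$ is a \emph{minimal singular metric} if every other one is bounded below by a positive constant times $h_{\min}$.
Every pseudo-effective line bundle has one \cite[1.5]{DPS01}.
We prove the restriction theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $D$ be a smooth hypersurface in a compact complex manifold $X$, and let $L$ be a line bundle on $X$. Suppose that
\begin{enumerate}
\item[(i)] $L\otimes\cO_X(-mD)$ is semi-positive for some integer $m\geq1$;
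\item[(ii)] $\cO_X(-D)|_D$ is ample;
\item[(iii)] there is a holomorphic map $r$ from a neighborhood of $D$ to $D$ with $r|_D=\mathrm{id}_D$.
\end{enumerate}
Then every singular Hermitian metric of $L|_D$ with psh weights extends to such a metric of $L$.
Consequently, a minimal singular metric $h_{\min}$ of $L$ satisfies $h_{\min}|_D\not\equiv\infty$ exactly when $L|_D$ is pseudo-effective, and $h_{\min}|_D$ is then a minimal singular metric of $L|_D$.
\end{theorem}

We take $X$ and $D$ to be connected. For disconnected $D$ the proof is the same, with the condition $\not\equiv\infty$ read on each component.

In \cite[Theorem 1.2]{K1} it is also assumed that $X$ is projective, that $m=1$, that $\cO_D(-K_D-D|_D)$ is nef and big, and that $D$ has a holomorphic tubular neighborhood.
The last condition implies (iii), by means of the projection of the normal bundle.
Thus Theorem \ref{thm:main} contains Koike's theorem.

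The proof in \cite{K1} has three parts.
The problem is first solved on a $\mathbb{P}^1$-bundle over $D$.
Next, $L$ is identified near $D$ with the model line bundle, up to a flat factor.
This is the hard part: it uses the exponential sequence, a theorem of Rossi on strongly pseudoconvex manifolds, and a vanishing theorem to pass through the infinitesimal neighborhoods of $D$.
Finally, the local metric is glued to a global one by taking a maximum.
Hosono and Koike \cite{HK} follow the same plan in higher codimension.

We keep Koike's gluing and dispense with the first two parts.
Let $s$ be the canonical section of $\cO_X(D)$.
If $u$ is the potential of a metric of $L|_D$, then the potential of its extension is, near $D$,
\[
\max\{\,u\circ r+C|s|,\ m\log|s|^2+B\,\}
\]
for suitable constants $B$ and $C$.
The new ingredient is the term $C|s|$.
The curvature forms of $L$ and $r^*(L|_D)$ agree on $D$, so their difference is $O(|s|)$ on vector fields tangent to $D$.
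By (ii), the Levi form of $|s|$ on these vector fields is positive and of exactly this size.
It therefore absorbs the difference, and the two line bundles need not be identified.

Adding a multiple of the \emph{squared} distance to a submanifold is a familiar way to extend quasi-psh functions \cite[Proposition 2.1]{CGZ}.
It is combined with a retraction in \cite{NWZ}; see \cite{NPSWZ} for a recent extension theorem without one.
That device needs strict positivity along the submanifold, which is not available here.
Indeed, the square of $|s|$ does not work in general (Example \ref{ex:ruled}).

Section 2 contains the Levi form computation.
In Section 3 we prove Theorem \ref{thm:main}, and then treat higher codimension and smooth metrics.
Section 4 is devoted to examples, including Theorem \ref{thm:zariski}.

\section{The estimate near the hypersurface}

In this section we assume only (ii).
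We put $dd^c=\sqrt{-1}\partial\overline{\partial}$, and we call $dd^c\varphi$ the curvature of a metric $e^{-\varphi}$.
For a real $(1,1)$-form $\gamma=\sqrt{-1}\sum\gamma_{j\bar k}\,dz_j\wedge d\bar z_k$ and a $(1,0)$-vector $v$, we write $\gamma[v]=\sum\gamma_{j\bar k}v_j\bar v_k$.
The symbol $\gamma|_D$ denotes the pull-back of $\gamma$ to $D$.

By (ii), $\cO_X(D)|_D$ has a smooth metric with negative curvature.
Extend it to a smooth metric of $\cO_X(D)$, and let $\beta$ be the curvature of the extension, so that $\beta|_D<0$.
In coordinates $(z,w)=(z_1,\dots,z_{n-1},w)$ with $D=\{w=0\}$, the norm of the canonical section $s$ is given by
\[
|s|^2=|w|^2e^{\phi},\qquad \phi\ \text{smooth},\qquad dd^c\phi=-\beta .
\]

\begin{lemma}\label{lem:key}
Let $\gamma$ be a smooth closed real $(1,1)$-form near $D$ with $\gamma|_D=0$.
Then there is a constant $C>0$ such that $\gamma+C\,dd^c|s|\geq0$, as a current, on a neighborhood of $D$.
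\end{lemma}

\begin{proof}
As $D$ is compact, it is enough to show that each $p\in D$ has a neighborhood on which the inequality holds for all large $C$.
Take coordinates as above around $p$.
For a unit vector $(\xi,\tau)\in\mathbb{C}^{n-1}\times\mathbb{C}$, set
\begin{equation}\label{eq:v}
v=\sum_{j=1}^{n-1}\xi_j\frac{\partial}{\partial z_j}+\tau w\frac{\partial}{\partial w}.
\end{equation}
At a point of $D$ these vectors are tangent to $D$.
At any other point they give all directions.

Outside $D$ we have $|s|=\exp\frac12(\log|w|^2+\phi)$, and hence
\begin{equation}\label{eq:levi}
(dd^c|s|)[v]=|s|\,Q,\qquad Q=-\tfrac12\beta[v]+\tfrac14\,|\tau+\partial\phi(v)|^2 .
\end{equation}
The function $Q$ of $(z,w,\xi,\tau)$ is continuous across $w=0$, and it is positive there.
Indeed, if $\xi\neq0$ then $-\beta[v]>0$, while if $\xi=0$ then $v=0$ and $Q=1/4$.
Since the unit sphere is compact, $Q\geq c$ near $p$ for a constant $c>0$.

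The function $\gamma[v]$ of $(z,w,\xi,\tau)$ is smooth and vanishes for $w=0$.
Hence $\gamma[v]\geq-C'|s|$ near $p$ for a constant $C'$.
It follows that $\gamma+C\,dd^c|s|\geq0$ near $p$ and outside $D$, whenever $C\geq C'/c$.

Finally, write $\gamma=dd^c\rho$ near $p$.
The function $\rho+C|s|$ is continuous, and it is psh outside $D$.
By the removable singularity theorem \cite[I.5.24]{D}, it is psh across $D$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Fix a smooth metric of $L\otimes\cO_X(-mD)$ with curvature $\alpha\geq0$.
Together with the metric of $\cO_X(D)$ chosen in \S2, it defines a smooth metric $h_0$ of $L$ with curvature $\theta=\alpha+m\beta$.
A function $u$ is called \emph{$\theta$-psh} if $h_0e^{-u}$ has psh weights; in particular $u\not\equiv-\infty$.
We use the same language on $D$.
The function
\[
\ell=m\log|s|^2
\]
is $\theta$-psh, since a local weight of $h_0e^{-\ell}$ is the sum of $m\log|w|^2$ and a local potential of $\alpha$.

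\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be a $\theta|_D$-psh function on $D$.

(1) We extend $u$ to a neighborhood of $D$.
The form $\gamma=\theta-r^*(\theta|_D)$ satisfies $\gamma|_D=0$, because $r|_D=\mathrm{id}_D$.
Take $C$ as in Lemma \ref{lem:key} and put $\psi=u\circ r+C|s|$.
Then $\psi|_D=u$, and on a connected neighborhood $U$ of $D$ we have
\[
\theta+dd^c\psi=r^*(\theta|_D+dd^cu)+(\gamma+C\,dd^c|s|)\geq0 .
\]
Thus $\psi$ is $\theta$-psh on $U$: each local weight is a sum of two psh functions.

(2) We extend $u$ to $X$.
Choose $\varepsilon>0$ with $\{|s|\leq\varepsilon\}\subset U$.
On the compact set $\{\varepsilon/2\leq|s|\leq\varepsilon\}$, the function $\psi$ is bounded above and $\ell$ is bounded below.
Hence $\ell+B\geq\psi+2$ on this set for some constant $B$.
Define
\[
\tilde u=
\begin{cases}
\max\{\psi,\ \ell+B\}&\text{on }\{|s|<\varepsilon\},\\
\ell+B&\text{on }\{|s|>\varepsilon/2\}.
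\end{cases}
\]
The two expressions are $\theta$-psh and agree on the overlap, so $\tilde u$ is $\theta$-psh on $X$.
As $\ell=-\infty$ on $D$, we have $\tilde u|_D=u$.
This proves the first assertion.

(3) Write $h_{\min}=h_0e^{-u_{\min}}$.
If $u_{\min}|_D\not\equiv-\infty$, then $u_{\min}|_D$ is $\theta|_D$-psh, so $L|_D$ is pseudo-effective.
Conversely, suppose that $L|_D$ is pseudo-effective, and let $u$ be any $\theta|_D$-psh function.
By minimality, $\tilde u\leq u_{\min}+O(1)$ on $X$.
Restricting to $D$ gives $u\leq u_{\min}|_D+O(1)$.
Hence $h_{\min}|_D\not\equiv\infty$, and $h_{\min}|_D$ is a minimal singular metric.
\end{proof}

The rest of the paper gives complements, which are not needed for Theorem \ref{thm:main}.

\begin{remark}\label{rem:codim}
The assertion on $h_{\min}$ holds in any codimension.
Let $Y\subset X$ be a connected submanifold with ample conormal bundle and with a holomorphic retraction $r$ from a neighborhood.
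Let $\theta$ be the curvature of a smooth metric of $L$, and suppose that some $\theta$-psh function $\ell$ is locally bounded on $X\setminus Y$.

The exceptional divisor of the blow-up along $Y$ satisfies (ii), and the pull-back of $\gamma=\theta-r^*(\theta|_Y)$ restricts to zero on it.
The function $|s|$ descends to a continuous function on $X$ with zero set $Y$.
Lemma \ref{lem:key} gives $\gamma+C\,dd^c|s|\geq0$ near $Y$, first outside $Y$ and then across $Y$ by the removable singularity theorem.
Steps (1) and (2) now produce a $\theta$-psh function $\tilde u$ with $\tilde u|_Y\geq u$, which is all that step (3) needs.

This contains the restriction statement in \cite[\S1]{HK}.
There $L$ is big and $Y$ is its stable base locus, so that $\ell$ can be built from sections of a multiple of $L$.
\end{remark}

To obtain smooth metrics we must replace $|s|$ by $|s|^2$.
One cohomology group obstructs this.
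We write $N=\cO_X(D)|_D$.

\begin{corollary}\label{cor:smooth}
Assume {\rm(i)}, {\rm(ii)} and $H^1(D,N^{-1})=0$.
Then $L$ is semi-positive in each of the following cases:
\begin{enumerate}
\item[(a)] $L|_D$ is semi-positive and {\rm(iii)} holds;
\item[(b)] $L|_D$ has a smooth metric with zero curvature.
\end{enumerate}
\end{corollary}

The Kawamata--Viehweg theorem \cite[4.3.1]{L} states that $H^q(D,K_D\otimes M)=0$ for $q>0$ when $M$ is nef and big.
Thus $H^1(D,N^{-1})=0$ if $K_D^{-1}\otimes N^{-1}$ is nef and big, and case (a) contains \cite[Corollary 3.5]{K1}.
For surfaces, case (b) is covered by \cite[Theorem 1.5]{K2}.

The proof rests on the following variant of Lemma \ref{lem:key}.
The form $\eta$ in its proof is a Dolbeault version of the first obstruction class of \cite{K2}.
The representation of that class by curvature appears in \cite{W}.

\begin{lemma}\label{lem:smooth}
Assume {\rm(ii)} and $H^1(D,N^{-1})=0$, and let $\gamma$ be as in Lemma \ref{lem:key}.
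Then $\gamma+dd^cf\geq0$ near $D$ for some smooth function $f$.
\end{lemma}

\begin{proof}
The indices $j,k$ refer to the variables $z$.
Since $\gamma_{j\bar k}=0$ on $D$, the mixed coefficients define a global $N^{-1}$-valued $(0,1)$-form
\[
\eta=\sum_k\gamma_{w\bar k}|_D\;d\bar z_k\otimes dw
\]
on $D$.
It is $\overline{\partial}$-closed because $\gamma$ is closed, so $\eta=\overline{\partial}\sigma$ for a smooth section $\sigma$ of $N^{-1}$.
Extend $\sigma$ to a smooth section of $\cO_X(-D)$ and multiply it by $s$.
We obtain a smooth function $F$, which is locally of the form $F=\lambda w$ with $\partial\lambda/\partial\bar z_k=\gamma_{w\bar k}$ on $D$.

The closed form $\gamma'=\gamma-dd^c(F+\overline F)$ then satisfies $\gamma'_{j\bar k}=\gamma'_{w\bar k}=0$ on $D$.
By closedness,
\[
\frac{\partial\gamma'_{j\bar k}}{\partial w}=\frac{\partial\gamma'_{w\bar k}}{\partial z_j}=0\quad\text{on }D,
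\]
and by conjugation $\partial\gamma'_{j\bar k}/\partial\bar w=0$ on $D$ as well.
Hence $\gamma'_{j\bar k}=O(|w|^2)$ and $\gamma'_{w\bar k}=O(|w|)$.
For the vectors \eqref{eq:v} this gives $\gamma'[v]=O(|s|^2)$.
On the other hand, \eqref{eq:levi} gives
\[
(dd^c|s|^2)[v]\geq2|s|\,(dd^c|s|)[v]\geq2c\,|s|^2
\]
outside $D$, near any given point of $D$.
By compactness and continuity, $f=C|s|^2-F-\overline F$ has the required property for large $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
In case (a), take a smooth $\theta|_D$-psh function $u$, and put $u_1=u\circ r$ and $\gamma=\theta-r^*(\theta|_D)$.
In case (b), take a smooth function $u_1$ on $X$ with $(\theta+dd^cu_1)|_D=0$, and put $\gamma=\theta+dd^cu_1$.
In both cases $\gamma|_D=0$ and $\theta+dd^cu_1\geq\gamma$.
By Lemma \ref{lem:smooth}, $\psi=u_1+f$ is smooth and $\theta$-psh near $D$.

Now repeat step (2) with a regularized maximum \cite[I.5.18]{D}, a device that \cite{K1} credits to Matsumura.
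This is a smooth convex function of $(x,y)$ which is nondecreasing in each variable, commutes with the addition of a common constant, and equals $\max\{x,y\}$ for $|x-y|\geq2$.
The resulting $\theta$-psh function equals $\psi$ near $D$, so it is smooth on $X$.
\end{proof}

\section{Some examples}

\subsection{Nef and big line bundles with Lipschitz but no smooth semi-positive metrics}

\begin{example}\label{ex:ruled}
Let $R$ be a compact curve of genus $g\geq1$, and let
\[
0\to K_R\to E\to\cO_R\to0
\]
be a non-split extension.
Let $\pi\colon X=\mathbb{P}(E)\to R$ be the bundle of one-dimensional quotients, let $L=\cO_{\mathbb{P}(E)}(1)$, and let $D$ be the section defined by $E\to\cO_R$.
Then $L\otimes\cO_X(-D)=\pi^*K_R$, the bundle $L|_D$ is trivial, and $N^{-1}=K_D$.
Conditions (i) and (iii) hold, with $m=1$ and $r=\pi$.

For $g=1$ this is \cite[Example 1.7]{DPS94}, where it is shown that $h_{\min}|_D\equiv\infty$.
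Thus ``ample'' cannot be weakened to ``semi-positive'' in (ii).

For $g\geq2$ condition (ii) holds, and $L$ is nef and big.
The bundle $K_D^{-1}\otimes N^{-1}$ is trivial, so \cite[Theorem 1.2]{K1} does not apply.
Steps (1) and (2), applied to a smooth $u$, give a metric of $L$ with Lipschitz psh weights.

However, $L$ is not semi-positive; compare \cite[Theorem 1.4]{K2} and \cite[\S3.1]{W}.
To see this, suppose that a smooth metric has curvature $\Theta\geq0$.
Then $\Theta|_D=0$ for degree reasons, and so $\Theta_{w\bar z}=0$ on $D$ by the Cauchy--Schwarz inequality.
Take a local frame of $L$ extending the section $1$ of $L|_D$.
Its weight $\varphi$ is constant on $D$, and $\lambda=(\partial\varphi/\partial w)|_D$ is holomorphic.
After multiplying the frame by $e^{\lambda w}$, we have $d\varphi=0$ at the points of $D$.
Any two such frames agree to first order along $D$.
Hence $1$ lifts to a section of $\pi_*(L|_{2D})=E$, which splits the extension, a contradiction.

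Consequently $|s|$ cannot be replaced by $|s|^2$ in Lemma \ref{lem:key}, and the cohomological assumption cannot be removed from Corollary \ref{cor:smooth}.
\end{example}

\subsection{The examples of Zariski and Mumford}

\begin{example}\label{ex:zariski}
In the setting of Theorem \ref{thm:zariski}, put $L=\cO_X(H+D)$.
The bundle $L\otimes\cO_X(-D)=\cO_X(H)$ is semi-positive.
The curve $D$ is elliptic and $(D^2)=-3$, so $N^{-1}$ is ample and $H^1(D,N^{-1})=0$.
Since $(L.D)=3-3=0$, the bundle $L|_D$ has a flat metric.
Corollary \ref{cor:smooth}\,(b) now proves Theorem \ref{thm:zariski}.
Grauert's theorem on tubular neighborhoods, which \cite{K1} uses at this point, is not needed.

Mumford's examples \cite[2.3.A]{L} with smooth base curve are treated in the same way.
Let $A$ be an ample divisor on a smooth projective surface $X$, and let $D$ be a smooth curve of genus $g$ with $b=-(D^2)>0$.
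Put $m=(A.D)$ and $L=\cO_X(bA+mD)$.
Then (i) and (ii) hold, and $(L.D)=0$.
If $b>2g-2$, then $H^1(D,N^{-1})=0$ and $L$ is semi-positive, as was known from \cite[Theorem 1.5]{K2}.

For arbitrary $b>0$, choose a smooth function $u_1$ with $(\theta+dd^cu_1)|_D=0$.
By Lemma \ref{lem:key}, $\psi=u_1+C|s|$ is $\theta$-psh near $D$ for some $C$.
Step (2) then shows that $L$ has a metric with Lipschitz psh weights.
\end{example}

\end{document}
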